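\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\rirr}{\operatorname{rirr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Degree of irrationality of norm one tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

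\begin{abstract}
We bound from below the degree of a generically finite map from an algebraic torus to a rational, or merely retract rational, variety. For every prime power $q$ we find norm one tori of field extensions for which the least such degree is exactly $q$. For the generic extension of degree $n$, the least degree lies between $n/2$ and $n-2$ if $n\geq 4$ is a power of $2$, and it tends to infinity with $n$ once the primes and their doubles are left out. We also construct tori whose degree of irrationality is exponential in the dimension, and we determine it exactly. The ground fields are function fields of characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}\label{seInt}

Let $k$ be a field of characteristic zero, $L/k$ a finite Galois extension and $G=\Gal(L/k)$. An algebraic $k$-torus $T$ split by $L$ is determined by its character group $M$, which is a $G$-lattice. Suppose that $L$ is the Galois closure of a field extension $K/k$ of degree $n$, so that $G$ permutes $n$ letters transitively. The \emph{norm one torus} $R^{(1)}_{K/k}(\bG_m)$ is defined by $N_{K/k}(x)=1$. Over $L$ this equation becomes $x_1\cdots x_n=1$, and $G$ permutes the $x_i$.

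A $k$-variety is \emph{retract $k$-rational} if some dense open subset of it is a retract of an open subset of an affine space (Saltman \cite{Sal84}). For a geometrically integral $k$-variety $X$ we consider two numbers:
\begin{itemize}
\item the \emph{degree of irrationality} $\irr(X)$ is the least degree of a dominant rational map $X\dashrightarrow\bA^{\dim X}$ over $k$;
\item $\rirr(X)$ is the least degree of a dominant, generically finite rational map $X\times\bA^r\dashrightarrow Y$ over $k$, where $r\geq 0$ and $Y$ is retract $k$-rational.
\end{itemize}
We have $\rirr(X)\leq\irr(X\times\bA^r)\leq\irr(X)$ for all $r$. The variety $X$ is $k$-rational exactly when $\irr(X)=1$, and retract $k$-rational exactly when $\rirr(X)=1$.

The rationality problem for $T=R^{(1)}_{K/k}(\bG_m)$ asks when these numbers equal $1$. For $K/k$ Galois, $T$ is retract $k$-rational if and only if every Sylow subgroup of $G$ is cyclic (Endo and Miyata \cite{EM75}, Saltman \cite{Sal84}). For $G=S_n$ with $n\geq 2$, it is retract $k$-rational if and only if $n$ is prime, and stably $k$-rational if and only if $n\leq 3$ (see \cite{LeB95}, \cite{CK00}, \cite{End11}). Hasegawa, Hoshi and Yamasaki \cite{HHY20} settled $n=2^r$ and several small degrees. Hasegawa, Kanai and Oki \cite{HKO25}, \cite{HKO26} gave a criterion for retract rationality which covers all \'etale algebras. These works rest on flabby resolutions. When the answer is negative they give $\irr(T)\geq 2$, and we have found no better lower bound for any torus in the literature.

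The study of measures of irrationality over non-closed fields was proposed in \cite[Problem 4.8]{BDELU17}. Del Pezzo surfaces are treated by Logan, V\'arilly-Alvarado and Zureick-Brown \cite{LVZ25}. Over $\bC$, Chen and Stapleton \cite{CS20} found Fano hypersurfaces of large dimension $d$ with $\irr\geq\frac14\sqrt d$ (see also \cite{Fia26} and the survey \cite{CM25}). Their method applies over an algebraic closure, where every torus is rational.

Our obstruction comes from the ramification of $L/k$. All valuations in this paper are non-archimedean, additive and real valued.

\begin{definition}\label{defIn}
{\rm (i)} An abelian $p$-subgroup $A\leq G$ is \emph{inertial} if it lies in the inertia group of some valuation $v$ of $L$ with $v(p)=0$.\\
{\rm (ii)} The extension $L/k$ is \emph{generic} if $L=k_0(V)$ and $k=L^G$ for a faithful linear representation $V$ of $G$ over a field $k_0$.
\end{definition}

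In a generic extension every abelian $p$-subgroup is inertial (Lemma \ref{lemGen}). Our first main result is a quantitative form of the theorem of Endo and Miyata. We write $\exp(A)$ for the exponent of $A$.

\begin{theorem}\label{thmain1}
Let $K/k$ be a field extension of degree $n\geq 3$ with Galois closure $L/k$, and let $T=R^{(1)}_{K/k}(\bG_m)$. Let $A\leq\Gal(L/k)\leq S_n$ be an inertial abelian $p$-subgroup which acts freely on the $n$ letters. Then
\[
\frac{|A|}{\exp(A)}\leq\rirr(T)\leq\irr(T)\leq n-2 .
\]
\end{theorem}

The second main result gives exact values. It shows that every prime power is the degree of irrationality of a norm one torus. Here $C_m$ is the cyclic group of order $m$, and the wreath products act on $m$ blocks of $q$ letters.

\begin{theorem}\label{thmain2}
Let $q>1$ be a prime power and $m$ an integer prime to $q$. Assume that $m\geq 4$, or that $m=3$ and $q$ is prime. Let $K/k$ be a field extension of degree $qm$ whose Galois closure is generic, with group $C_q\wr C_m\leq G\leq S_q\wr C_m$. Then $T=R^{(1)}_{K/k}(\bG_m)$ satisfies
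\[
\rirr(T)=\irr(T)=q .
\]
\end{theorem}

For the generic norm one torus of \cite{LeB95} we obtain the following.

\begin{theorem}\label{thmain3}
Let $K/k$ be a field extension of degree $n\geq 3$ whose Galois closure is generic with group $S_n$, and let $T=R^{(1)}_{K/k}(\bG_m)$.\\
{\rm (i)} If $p$ is prime and $p^r\mid n$, then $\rirr(T)\geq p^{r-1}$. In particular, if $n$ is a power of $2$, then $n/2\leq\rirr(T)\leq\irr(T)\leq n-2$.\\
{\rm (ii)} If a prime power $q$ divides $n$ and $n\geq 4q$, or if $n=3q$ with $q$ prime, then $\rirr(T)\geq q$.\\
{\rm (iii)} $\rirr(T)\to\infty$ as $n\to\infty$ through the integers which are neither prime nor twice a prime.
\end{theorem}

For a norm one torus the degree of irrationality is at most the dimension. For other tori it can be far larger.

\begin{theorem}\label{thmain4}
{\rm (i)} Let $p$ be an odd prime and $s\geq 1$. Assume that some smooth projective geometrically connected curve of genus $g$ over $\bF_p$ has more than $m=4s+3g$ rational points. Then, for every $r\geq m$, there is a torus $T$ of dimension $pm$ over $\bC(t_1,\ldots,t_r)$ with $\rirr(T)=\irr(T)=p^s$.\\
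{\rm (ii)} There is a prime $p$ such that, for every $d\geq 1$, some torus $T$ of dimension $d$ over $\bC(t_1,\ldots,t_d)$ satisfies
\[
\rirr(T)=\irr(T)=p^{\lfloor d/(7p)\rfloor}.
\]
\end{theorem}

\begin{remark}
The results have three limitations. Inertial subgroups over number fields are cyclic, so we get no bound over such fields. We do not determine $\irr(T)$ exactly for $G=S_n$. Finally, the lower bounds concern $\rirr$, so they say nothing on Voskresenskii's question whether stably rational tori are rational.
\end{remark}

The proofs share one idea. Using $v$, we divide the points of $T$ of small degree into classes. We then move a fibre of a map $T\times\bA^r\dashrightarrow Y$ along a path of valuations on a line. A point of the fibre can change its class only if it belongs to a large cluster of conjugate points. So a fibre contains either large clusters or points of many classes, and in both cases the degree is large.

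Several ingredients are borrowed. Totally ramified extensions were used to detect non-rationality of algebraic groups by Platonov \cite{Pla76}, and fixed points of abelian groups were used for lower bounds by Reichstein and Youssin \cite{RY00}. The classes are modelled on $R$-equivalence on tori \cite{CTS77} and on its specialization \cite{Kol04}. The spaces of valuations are those of Berkovich \cite{Ber90}. The bound $n-2$ is the analogue of the bound of Lemire, Popov and Reichstein \cite{LPR} for the Cayley degree of ${\rm SL}_n$. Theorem \ref{thmain4} uses Goppa's codes and the error locator argument by which they are decoded (see \cite{Sti09}).

The paper is arranged as follows. Section \ref{sePre} contains the upper bounds and introduces valued points and their invariants. In Section \ref{seProof1} we prove the general lower bound and Theorem \ref{thmain1}. Theorems \ref{thmain2} and \ref{thmain3} are proved in Section \ref{seProof2}, and Theorem \ref{thmain4} in Section \ref{seProof3}.

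\section{Preliminaries: inertia groups and valued points of tori}\label{sePre}

Let $w$ be a valuation of a field $\Omega$. For $a,b\in\Omega^\times$ we write $a\equiv b$ if $w(a/b-1)>0$. If $\Omega/\Omega_0$ is finite Galois, the inertia group of $w$ consists of the automorphisms which preserve $w$ and act trivially on its residue field. We use two standard facts (see \cite[Chapter II, Section 9]{Neu99}). The extensions to $\Omega$ of a valuation of $\Omega_0$ are conjugate, and the inertia group of $w$ maps onto the inertia group of $w$ in any Galois subextension.

\begin{lemma}\label{lemGen}
If $L/k$ is generic, then every abelian $p$-subgroup $A\leq G$ is inertial.
\end{lemma}
\begin{proof}
Choose coordinates on $V\otimes\overline{k_0}$ which are eigenvectors for $A$. Give them $\bQ$-linearly independent real weights. The resulting monomial valuation of $\overline{k_0}(V)$ is preserved by $A$, and $A$ acts trivially on its residue field $\overline{k_0}$. Restrict it to $L$.
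\end{proof}

\begin{lemma}\label{lemUp}
Let $[K:k]=n\geq 3$ and $T=R^{(1)}_{K/k}(\bG_m)$.\\
{\rm (i)} $\irr(T)\leq n-2$.\\
{\rm (ii)} If $k\subset F\subset K$, where $F/k$ is cyclic of degree $m$ and $q=[K:F]$ is prime to $m$, then $\irr(T)\leq q$.
\end{lemma}
\begin{proof}
(i) The substitution $x=1+1/z$ makes $T$ birational to the hypersurface $N_{K/k}(z+1)=N_{K/k}(z)$ of degree $n-1$ in $\bA^n$. The set $T(k)$ is Zariski dense, so this hypersurface has a smooth $k$-point. Projection from that point has degree $n-2$.

(ii) Fix an $F$-basis of $K$. Write a general $x$ as $\lambda y$, where $\lambda\in R_{F/k}(\bG_m)$ and the first coordinate of $y$ is $1$. Thus $y$ runs over $\bA^{n-m}$. Put $\tau=N_{F/k}(\lambda)$. The equation of $T$ is $\tau^qN_{K/k}(y)=1$. Choose integers with $aq+bm=1$. Then $\lambda_0=N_{K/F}(y)^{-a}\tau^b$ has norm $\tau$, so $x\mapsto(y,\lambda/\lambda_0)$ is a rational map
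\[
T\dashrightarrow\bA^{n-m}\times R^{(1)}_{F/k}(\bG_m)
\]
between varieties of dimension $n-1$. The point $x$ is recovered from its image and $\tau$. Hence the map is dominant of degree at most $q$. By Hilbert's Theorem 90, $R^{(1)}_{F/k}(\bG_m)\simeq R_{F/k}(\bG_m)/\bG_m$, which is $k$-rational.
\end{proof}

The lower bounds will be proved in the following setting.
\begin{itemize}
\item[(S)] $L/k$ is Galois, its group $A\neq 1$ is an abelian $p$-group, $v$ is a valuation of $L$ with $v(p)=0$ and inertia group $A$, and $k$ contains the group $\mu$ of all $|A|$-th roots of unity.
\end{itemize}
Under (S), $v|_k$ is non-trivial and $v$ is its only extension to $L$. Distinct elements of $\mu$ are not congruent.

\begin{lemma}\label{lemRed}
Let $T$ be a $k$-torus split by $L$ with character lattice $M$, and let $1\neq A\leq G$ be inertial. There is an extension $L'/k'$ satisfying {\rm (S)}, with $k\subset k'$ and group $A$, such that $T_{k'}$ has character lattice $M|_A$ and $\rirr(T)\geq\rirr(T_{k'})$.
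\end{lemma}
\begin{proof}
Put $k'=L^A(\mu)$ and $L'=L(\mu)$, and extend $v$ to $L'$. The inertia group of $L'/L^A$ maps onto $A$. It fixes $\mu$ because $v(p)=0$. Since $\Gal(L'/k')$ injects into $A$, the three groups are identified. The inequality holds because degrees and retract rationality are preserved by extension of the ground field.
\end{proof}

For a finite $A$-set $X$, let $T_X$ be the torus $\prod_{i\in X}x_i=1$.

\begin{lemma}\label{lemOrb}
If $X$ has two distinct isomorphic orbits $O$ and $O'$, then $\rirr(T_X)\geq\rirr(T_{X\setminus O'})$.
\end{lemma}
\begin{proof}
Let $i\mapsto i'$ be an isomorphism $O\to O'$. Replacing $x_i$ by $x_ix_{i'}$ for $i\in O$ splits $T_X$ as the product of $T_{X\setminus O'}$ and a quasi-trivial torus. The latter is $k$-rational.
\end{proof}

For the rest of this section assume (S), and let $T$ be a $k$-torus split by $L$. We write its character lattice $M$ multiplicatively and call the elements of $M$ \emph{monomials}. Fix a finite $A$-stable set of generators of $M$, called \emph{coordinates}. A monomial is \emph{short} if it is a product of coordinates with exponents of absolute value at most $|A|$. The short monomials form a finite $A$-stable set.

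For an $L$-algebra $R$ we have $T(R)=\Hom(M,R^\times)$. If a $k$-automorphism $\delta$ of $R$ induces $\sigma\in A$ on $L$, then
\begin{align}
(\sigma f)(\delta\xi)=\delta(f(\xi))\qquad(f\in L[M],\ \xi\in T(R)).\label{eqAct}
\end{align}

\begin{definition}
Let $\Omega\supset L$ be a field with a valuation $w$ extending $v$, and let $\xi\in T(\Omega)$. The function $L[M]\to\bR\cup\{\infty\}$, $f\mapsto w(f(\xi))$, is called a \emph{valued point} of $T$. Let $\cT$ be the set of valued points, with the topology of pointwise convergence.
\end{definition}

The group $A$ acts on $\cT$ through its action on $L[M]$, and $T(k)\subset\cT$. We denote a valued point again by $\xi$. When it is fixed, we write $f$ for $f(\xi)$. For $f\in M$ and $\zeta\in\mu$, the conditions $f\equiv\zeta$ and $w(f)\neq 0$ define open subsets of $\cT$.

\begin{definition}\label{defStab}
A subgroup $B\leq A$ \emph{stabilizes} $\xi\in\cT$ if\\
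{\rm (a)} for each $f\in M$ there is a character $\psi_f:B\to\mu$ with $\sigma f\equiv\psi_f(\sigma)f$ for all $\sigma\in B$;\\
{\rm (b)} $\psi_f$ is trivial whenever $f$ is short and $w(f)=0$.
\end{definition}

The character $\psi_f$ is unique and multiplicative in $f$. For $\sigma\in B$ we have $w(\sigma f)=w(f)$ and $\psi_{\sigma f}=\psi_f$.

\begin{lemma}\label{lemStab}
{\rm (i)} There is a largest subgroup $A_\xi$ stabilizing $\xi$, and $A_{\sigma\xi}=A_\xi$ for $\sigma\in A$.\\
{\rm (ii)} For each $B\leq A$, the set $\{\xi\in\cT\mid B\leq A_\xi\}$ is open.\\
{\rm (iii)} Let $\Omega/\Omega_0$ be finite Galois with $k\subset\Omega_0$ and $L\subset\Omega$, and let $w$ be a valuation of $\Omega$ extending $v$. If a subgroup $J$ of the inertia group of $w$ fixes $\xi\in T(\Omega)$, then the image of $J$ in $A$ lies in $A_\xi$. In particular $A_\xi=A$ for $\xi\in T(k)$.
\end{lemma}
\begin{proof}
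(i) Let $B$ and $B'$ stabilize $\xi$, with characters $\psi$ and $\psi'$. If $x$ is a coordinate and $\sigma'\in B'$, then $\sigma'x/x$ is short and has valuation $0$. Hence $\psi_{\sigma'f}=\psi_f$ for all $f\in M$. It follows that $\sigma\sigma'f\equiv\psi_f(\sigma)\psi'_f(\sigma')f$ for $\sigma\in B$, so $BB'$ stabilizes $\xi$. The second claim holds because $A$ is abelian.

(ii) Let $B$ stabilize $\xi$. Impose the congruences (a) for the coordinates, with the same characters, and impose $w(f)\neq 0$ for the short monomials with $\psi_f\neq 1$. These are finitely many open conditions, they hold at $\xi$, and they imply (a) and (b).

(iii) For $a\in\Omega^\times$, the residue of $\delta(a)/a$ is a multiplicative function of $\delta\in J$, and it is trivial if $w(a)=0$. Take $a=f(\xi)$. By \eqref{eqAct}, $\delta(a)=(\sigma f)(\xi)$ depends only on the image $\sigma\in A$ of $\delta$. So we get a character of the image of $J$, whose values are residues of elements of $\mu$.
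\end{proof}

\begin{definition}\label{defInv}
For $j\geq 0$, let $\cT_j$ be the set of $\xi\in\cT$ with $[A:A_\xi]\leq p^j$. Let $\cT_j^+$ be the set of $\xi$ such that $A_\xi$ contains a subgroup of index at most $p^j$ in some $A'\leq A$ with $A/A'$ cyclic. An \emph{invariant of level $j$} is an $A$-invariant function $\theta$ on $\cT_j$ such that every point of $\cT_j^+$ has a neighbourhood $W\subset\cT$ with $\theta$ constant on $W\cap\cT_j$.
\end{definition}

Let $\widehat A=\Hom(A,\mu)$, and let $\Lambda_\xi\leq\widehat A$ be the annihilator of $A_\xi$. Then $\xi\in\cT_j$ means $|\Lambda_\xi|\leq p^j$. If $\xi\in\cT_j^+$, then $\Lambda_\xi$ has a cyclic subgroup of index at most $p^j$, and so does every subgroup of $\Lambda_\xi$.

\section{Proof of Theorem \ref{thmain1}}\label{seProof1}

We begin with two general theorems. In both we assume (S), and $T$ is a $k$-torus of positive dimension split by $L$.

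\begin{theorem}\label{thPath}
Let $Y$ be retract $k$-rational and let $\phi:T\times\bA^r\dashrightarrow Y$ be dominant of finite degree $e$. For each $j$ with $p^j\leq e$, let $\theta_j$ be an invariant of level $j$. Then there exist $\eta_1,\ldots,\eta_e\in\cT$ with the following property. For every $x\in T(k)$ there is $j$ with $p^j\leq e$ such that
\[
\eta_i\in\cT_j\quad\text{and}\quad\theta_j(\eta_i)=\theta_j(x)
\]
for at least $p^j$ indices $i$.
\end{theorem}
\begin{proof}
Step 1. Choose dense open subsets $U\subset T\times\bA^r$ and $V\subset Y$ such that $\phi:U\to V$ is finite \'etale of degree $e$ and $V$ is a retract of an open subset of an affine space. Fix $y_0\in V(k)$ and an extension $\overline v$ of $v$ to $\overline k$. The $e$ points of $U(\overline k)$ above $y_0$ project to $T$, and with $\overline v$ they define $\eta_1,\ldots,\eta_e\in\cT$.

Let $x\in T(k)$. All the $\theta_j$ are constant on some neighbourhood of $x$ in $T(k)$. This neighbourhood is Zariski dense. Indeed, $T$ is a quotient of a quasi-trivial torus, which is open in an affine space, and a small $v$-adic ball around $1$ in that torus is Zariski dense. So we may move $x$ and assume that it is the projection of a point $u\in U(k)$ with $\phi(u)\neq y_0$.

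Take the line joining $\phi(u)$ and $y_0$ in the affine space and apply the retraction. We get an affine open subset $Z_0={\rm Spec}\,R_0$ of $\bP^1_k$, with coordinate $z$, and a morphism $Z_0\to V$ sending $0$ to $\phi(u)$ and $\infty$ to $y_0$. Choose a connected finite \'etale Galois cover $Z={\rm Spec}\,R\to Z_0$ such that $L\subset R$ and $U\times_VZ\to Z$ is a trivial cover. Let $\Delta$ be its Galois group. The $V$-morphisms $Z\to U$ form a $\Delta$-set $\Xi$ with $e$ elements. Evaluation at any point of $Z$ is a bijection from $\Xi$ to the corresponding fibre of $U$.

Step 2. We construct a space of valuations. For $\rho\in\bR$ let $w_\rho$ be the valuation of $k(z)$ with
\[
w_\rho\Bigl(\sum c_iz^i\Bigr)=\min_i\,(v(c_i)+i\rho).
\]
For $f\in R_0$ put $w_{+\infty}(f)=v(f(0))$ and $w_{-\infty}(f)=v(f(\infty))$. For each $f\in R_0$ the map $\rho\mapsto w_\rho(f)$ is continuous from $[-\infty,+\infty]$ to $\bR\cup\{\infty\}$.

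Let $\cV$ be the set of pairs $(\rho,w)$, where $w:R\to\bR\cup\{\infty\}$ extends $w_\rho$ and is induced by a valuation of the residue field $\Omega_w$ of a point of $Z$. We write just $w$ for such a pair, and we give $\cV$ the topology of pointwise convergence. Each $f\in R$ is integral over $R_0$, so $w(f)$ has a lower bound $c_f$ on $\cV$. Thus $\cV$ is a closed subset of $[-\infty,+\infty]\times\prod_f[c_f,\infty]$, and it is compact.

The fibres of $\cV\to[-\infty,+\infty]$ are the $\Delta$-orbits. So the interval is the topological quotient $\cV/\Delta$, and the projection is open and closed. Every non-empty open and closed subset of $\cV$ therefore maps onto the interval. Hence $\cV$ has at most $|\Delta|$ connected components, and each of them is open and maps onto the interval.

Step 3. We compute inertia groups. Call $\rho$ \emph{good} if $\rho=\pm\infty$, or if $h'\rho\in v(k^\times)$ for some integer $h'$ prime to $p$. The good values are dense in the interval, so the points above them are dense in $\cV$.

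The field $\Omega_w$ is Galois over $k(z)$ if $\rho$ is finite, and over $k$ otherwise. Its Galois group is a subgroup of $\Delta$. Let $I_w\leq\Delta$ be the inertia group of $w$ and $A'_w$ its image in $A$. We claim that $A/A'_w$ is cyclic, and that it is trivial if $\rho$ is good.

For $\rho=\pm\infty$ this follows from (S). Let $\rho$ be finite. The formula for $w_\rho$ defines an $A$-invariant valuation of $L(z)$, which is thus the only extension of $w_\rho$, and $A'_w$ is its inertia group. Its residue field is generated by the residues of the elements $cz^i$ with $c\in L^\times$ and $v(c)+i\rho=0$. An element $\sigma\in A$ multiplies such a residue by the residue of $\sigma(c)/c$. This is a character of $A$ which depends only on $i$, and multiplicatively so. The integers $i$ which occur form a cyclic group $h\bZ$. So $A'_w$ is the kernel of the single character attached to $h$. If $\rho$ is good, then $h\mid h'$ and the character attached to $h'$ is trivial. As $A$ is a $p$-group, the one attached to $h$ is trivial too. This proves the claim.

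Step 4. Each $\xi\in\Xi$ gives a point of $T(R)$, hence a continuous map $\cV\to\cT$, $w\mapsto\xi_w$. Choose $w_1\in\cV$ above $+\infty$, and let $\xi^1\in\Xi$ take the value $u$ at the corresponding point of $Z$. Then $\xi^1_{w_1}=x$. Let $\cV_0$ be the component of $w_1$, let $\Delta_0$ be its stabilizer, and put $O=\Delta_0\,\xi^1\subset\Xi$. Define $j$ by
\[
p^j\leq|O|<p^{j+1}.
\]

Let $w\in\cV_0$ and $\xi\in O$. The group $I_w$ fixes $w$, so $I_w\leq\Delta_0$. Hence the stabilizer of $\xi$ in $I_w$ has index at most $|O|$. Its image in the $p$-group $A'_w$ then has index at most $p^j$. By Step 3 and Lemma \ref{lemStab} (iii), $\xi_w$ lies in $\cT_j^+$, and it lies in $\cT_j$ if $\rho$ is good.

So $w\mapsto\theta_j(\xi_w)$ is defined on a dense subset of $\cV_0$. By Definition \ref{defInv} it extends to a locally constant function on $\cV_0$, which must be constant. If $\delta\in\Delta_0$ has image $\sigma\in A$, then $(\delta\xi)_{\delta w}=\sigma(\xi_w)$ by \eqref{eqAct}. Since $\theta_j$ is $A$-invariant, the constant is the same for all $\xi\in O$. It equals $\theta_j(\xi^1_{w_1})=\theta_j(x)$.

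Finally take $w_0\in\cV_0$ above $-\infty$. The valuation of $\Omega_{w_0}$ is induced from $\overline v$ by some $L$-embedding $\Omega_{w_0}\to\overline k$. Evaluation at the resulting point of $Z(\overline k)$ identifies the $\xi_{w_0}$, $\xi\in O$, with the $\eta_i$ for $|O|$ distinct indices $i$.
\end{proof}

\begin{theorem}\label{thCount}
Let $s\geq 1$, and for $0\leq j<s$ let $\theta_j:\cT_j\to\mu$ be an invariant of level $j$. Assume that $\theta_{j+1}=\theta_j^p$ on $\cT_j$ for $j<s-1$, and that $\theta_0(T(k))$ contains the group $\mu_{p^s}$ of all $p^s$-th roots of unity. Then $\rirr(T)\geq p^s$.
\end{theorem}
\begin{proof}
Suppose that a map $\phi$ as in Theorem \ref{thPath} has degree $e<p^s$. For each $\zeta\in\mu_{p^s}$ we get $j=j(\zeta)<s$ and a set $E_\zeta$ of at least $p^j$ indices $i$ with $\eta_i\in\cT_j$ and $\theta_j(\eta_i)=\zeta^{p^j}$. The cosets $\zeta\mu_{p^{j(\zeta)}}$ cover $\mu_{p^s}$, and any two of them are nested or disjoint. Select some of them which partition $\mu_{p^s}$.

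If $i\in E_\zeta\cap E_{\zeta'}$ and $j(\zeta)\leq j'=j(\zeta')$, then $\zeta^{p^{j'}}=\theta_{j'}(\eta_i)=(\zeta')^{p^{j'}}$, so the two cosets meet. Hence the sets $E_\zeta$ of the selected cosets are disjoint. This gives $e\geq\sum p^{j(\zeta)}=p^s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain1}]
The upper bound is Lemma \ref{lemUp} (i). Put $p^s=|A|/\exp(A)$ and assume $s\geq 1$. By Lemmas \ref{lemRed} and \ref{lemOrb}, we may assume (S) and that the letters form one free orbit. So the coordinates are $x_\sigma$ $(\sigma\in A)$, with $\prod x_\sigma=1$. For $Y\subset A$ put $x_Y=\prod_{\sigma\in Y}x_\sigma$.

Step 1. Let $\xi\in\cT$, put $B=A_\xi$, and let $Y$ be a set of representatives of $A/B$. The monomials $x_{\sigma Y}$ $(\sigma\in B)$ have equal valuations and product $1$. So $w(x_Y)=0$, and they are all congruent by Definition \ref{defStab} (b). Hence $x_Y\equiv\zeta_Y$ for a unique $\zeta_Y\in\mu_{|B|}$. By Definition \ref{defStab} (a), a change of $Y$ multiplies $\zeta_Y$ by an element of $\mu_{\exp(A)}$.

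Let $0\leq j<s$ and $b=p^{s-j}$. For $\xi\in\cT_j$ the number $|B|/b$ is a multiple of $\exp(A)$. So
\[
\theta_j(\xi)=\zeta_Y^{|B|/b}
\]
does not depend on $Y$. It is $A$-invariant, since a translate of $Y$ is again a set of representatives. Clearly $\theta_{j+1}=\theta_j^p$ on $\cT_j$. For $\zeta\in\mu$, the $k$-point with all $x_\sigma=\zeta$ has $\theta_0=\zeta^{\exp(A)}$. Thus $\theta_0(T(k))=\mu_{p^s}$.

Step 2. We check that $\theta_j$ is an invariant of level $j$. Let $\xi_0\in\cT_j^+$ and $B_0=A_{\xi_0}$. Then $|B_0|\geq|A|/(p^j\exp(A))=b$. Let $D\geq B_0$ be the group of all $\tau\in A$ such that $w(x_{\tau\sigma})=w(x_\sigma)$ at $\xi_0$ for every $\sigma$. Let $Q$ be a set of representatives of $A/D$.

At $\xi_0$, each $x_{\tau Q}$ $(\tau\in D)$ has valuation $0$, so $x_{\sigma\tau Q}\equiv x_{\tau Q}$ for $\sigma\in B_0$. Hence $\zeta_0=\zeta_{RQ}$ is the same for all sets $R$ of representatives of $D/B_0$. The points $\xi$ with
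\[
B_0\leq A_\xi\leq D,\qquad x_{RQ}\equiv\zeta_0\ \text{ for all such }R
\]
form a neighbourhood $W$ of $\xi_0$. Here we use Lemma \ref{lemStab} (ii) and the openness of the conditions $w(x_{\tau\sigma})\neq w(x_\sigma)$.

Let $\xi\in W\cap\cT_j$ and $B=A_\xi$. Choose representatives $R_1$ of $D/B$ and $R_2$ of $B/B_0$. Put $Y=R_1Q$ and $R=R_2R_1$. At $\xi$ we have
\[
\zeta_0\equiv x_{RQ}=\prod_{\sigma\in R_2}x_{\sigma Y}\equiv\zeta_Y^{[B:B_0]}.
\]
So $\theta_j(\xi)=\zeta_0^{|B_0|/b}$, which does not depend on $\xi$. Theorem \ref{thCount} now gives $\rirr(T)\geq p^s$.
\end{proof}

\begin{example}
(1) For $k=\bQ(t_1,\ldots,t_r)$ and $K=k(\sqrt{t_1},\ldots,\sqrt{t_r})$ with $r\geq 2$, the norm one torus satisfies $2^{r-1}\leq\rirr(T)\leq\irr(T)\leq 2^r-2$.

(2) For $k=\bC(t_1,t_2)$ and $K=k(t_1^{1/q},t_2^{1/q})$ with $q$ a prime power, we get $\rirr(T)\geq q$. So the degree of irrationality of norm one tori is unbounded over this one field.
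\end{example}

\section{Proof of Theorem \ref{thmain2} and Theorem \ref{thmain3}}\label{seProof2}

Both theorems rest on the following lower bound.

\begin{theorem}\label{thBlocks}
Let $q=p^s>1$. Let $m=4$, or let $m=3$ and $s=1$. Assume {\rm (S)} with
\[
A=\{\sigma\in(\bZ/q\bZ)^m\mid\sigma_1+\cdots+\sigma_m=0\}.
\]
Let $T$ be the torus $\prod x_{l,a}=1$, where $1\leq l\leq m$, $a\in\bZ/q\bZ$ and $\sigma x_{l,a}=x_{l,a+\sigma_l}$. Then $\rirr(T)\geq q$.
\end{theorem}
\begin{proof}
Fix a primitive $q$-th root of unity $\zeta$ and put $\chi_l(\sigma)=\zeta^{\sigma_l}$. We write $\widehat A$ additively. Then $\sum\chi_l=0$, and any $m-1$ of the $\chi_l$ form a basis of $\widehat A$ over $\bZ/q\bZ$. Fix $0\leq j<s$ and put
\[
D=p^{\lfloor j/2\rfloor},\qquad h_l=\Bigl(\prod_{a=0}^{D-1}\frac{x_{l,a+D}}{x_{l,a}}\Bigr)^{p^j/D^2}.
\]

Step 1. Let $\xi\in\cT$ and $d_l=|\Lambda_\xi\cap\langle\chi_l\rangle|$. The image of $A_\xi$ under $\sigma\mapsto\sigma_l$ is $d_l\bZ/q\bZ$. The character $\psi_{x_{l,a}}$ factors through this image. So it is the restriction of $u_{l,a}\chi_l$ for an integer $u_{l,a}$, unique modulo $q/d_l$. Both $w(x_{l,a})$ and $\psi_{x_{l,a}}$ have period $d_l$ in $a$. Put $U_l=\sum_{a=0}^{d_l-1}u_{l,a}$. If $d_l^2\leq p^j$, then $d_l\mid D$ and $x_{l,a+D}/x_{l,a}\equiv\zeta^{Du_{l,a}}$. Therefore
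\begin{align}
h_l\equiv\zeta^{p^jU_l/d_l}\qquad\text{if }d_l^2\leq p^j.\label{eqH}
\end{align}

Step 2. Let $m=4$ and $\xi\in\cT_j$. Choose $l_0$ such that $d=d_{l_0}$ is the largest of the $d_l$. For $l\neq l_0$ we have $d_l^2\leq d_ld\leq|\Lambda_\xi|\leq p^j$, so \eqref{eqH} applies. The short monomial $\prod_l\prod_{a=0}^{d_l-1}x_{l,a}^{d/d_l}$ has valuation $\frac dq\sum_{l,a}w(x_{l,a})=0$. By Definition \ref{defStab} (b),
\[
\lambda=\sum_l\frac{d}{d_l}U_l\,\chi_l\in\Lambda_\xi .
\]
The order of $\Lambda_\xi/(\Lambda_\xi\cap\langle\chi_{l_0}\rangle)$ divides $p^j/d$. Hence
\begin{align}
\frac{p^j}{d}\,\lambda=\sum_l\frac{p^jU_l}{d_l}\,\chi_l\in\langle\chi_{l_0}\rangle.\label{eqL}
\end{align}
So the three integers $p^jU_l/d_l$ with $l\neq l_0$ are congruent modulo $q$.

We define $\theta_j(\xi)$ to be the root of unity which is congruent to at least three of $h_1,\ldots,h_4$. The action of $A$ on $\xi$ changes neither $d_l$ nor $U_l$ modulo $q/d_l$. So \eqref{eqH} shows that $\theta_j$ is $A$-invariant. It also shows that $\theta_{j+1}=\theta_j^p$ on $\cT_j$.

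Call $l$ \emph{exceptional} for $\xi$ if $d_l^2\leq p^j$ but $h_l\not\equiv\theta_j(\xi)$. In that case $l=l_0$ and the element \eqref{eqL} is not zero. Thus $\Lambda_\xi$ contains a cyclic group $\langle\lambda\rangle$ of order greater than $p^j/d_l$ whose subgroup of order $p$ lies in $\langle\chi_l\rangle$.

Step 3. We check that $\theta_j$ is an invariant of level $j$. Let $\xi_0\in\cT_j^+$, with group $\Lambda_0=\Lambda_{\xi_0}$ and numbers $d_l^0$. Renumber so that $d_1^0\leq d_2^0\leq d_3^0\leq d_4^0$. Every subgroup of $\Lambda_0$ has a cyclic subgroup of index at most $p^j$. This gives:
\begin{itemize}
\item[$(*)$] if $\Lambda_0$ contains a direct sum of three cyclic groups, then the product of the two smallest orders is at most $p^j$.
\end{itemize}
Applying $(*)$ to $\Lambda_0\cap\langle\chi_l\rangle$ for $l=2,3,4$, we get $(d_2^0)^2\leq d_2^0d_3^0\leq p^j$. By \eqref{eqH} there are roots of unity with $h_1\equiv\zeta_1$ and $h_2\equiv\zeta_2$ at $\xi_0$. Let $W$ be the neighbourhood of $\xi_0$ on which these two congruences hold and $\Lambda_\xi\leq\Lambda_0$. On $W$ we have $d_1,d_2\leq d_2^0$.

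Suppose that $1$ is exceptional for some point of $W\cap\cT_j$, and that $2$ is exceptional for some point of $W\cap\cT_j$. Step 2 gives cyclic subgroups $\langle\lambda_1\rangle$ and $\langle\lambda_2\rangle$ of $\Lambda_0$, both of order greater than $p^j/d_2^0$. The sum
\[
\langle\lambda_1\rangle+\langle\lambda_2\rangle+(\Lambda_0\cap\langle\chi_3\rangle)
\]
is direct, because the $p$-torsion of the summands lies in $\langle\chi_1\rangle$, $\langle\chi_2\rangle$ and $\langle\chi_3\rangle$ respectively. The third summand has order $d_3^0\geq d_2^0$. So the product of any two of the three orders exceeds $p^j$, contrary to $(*)$. Hence some $l\in\{1,2\}$ is never exceptional on $W\cap\cT_j$, and $\theta_j=\zeta_l$ there.

Step 4. Let $m=3$ and $s=1$, so that $j=0$ and $h_l=x_{l,1}/x_{l,0}$. For $\xi\in\cT_0$ the monomial $x_{1,0}x_{2,0}x_{3,0}$ has valuation $0$, so $\sum U_l\chi_l=0$. By \eqref{eqH}, all three $h_l$ are congruent to one root of unity $\theta_0(\xi)$, and $\theta_0$ is $A$-invariant. At a point of $\cT_0^+$ the group $\Lambda_\xi$ is cyclic, so some $d_l$ is $1$. Then $h_l$ is congruent to a fixed root of unity near that point. So $\theta_0$ is an invariant of level $0$.

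Step 5. In both cases, Kummer theory gives $\alpha_l\in L^\times$ with $\sigma\alpha_l=\chi_l(\sigma)\alpha_l$ and $\prod\alpha_l=1$. Put $x_{l,a}=\zeta^a\alpha_l$. Then $\prod x_{l,a}=(-1)^{m(q-1)}$. This is $1$ unless $(m,q)=(3,2)$, and in that case we multiply $x_{1,0}$ and $x_{1,1}$ by $\sqrt{-1}\in\mu$. We obtain a point of $T(k)$ whose $u$-th power has $\theta_0=\zeta^u$. Theorem \ref{thCount} gives $\rirr(T)\geq q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain2}]
The stabilizer of a block fixes a subfield $F\subset K$ which is cyclic of degree $m$ over $k$. So $\irr(T)\leq q$ by Lemma \ref{lemUp} (ii).

If $m=3$, the group $A$ of Theorem \ref{thBlocks} is a subgroup of $(C_q)^3\leq G$. If $m\geq 4$, we take the group $A$ with four components and embed it in $(C_q)^m\leq G$ by
\[
\sigma\mapsto(\sigma_1,\sigma_2,\sigma_3,\sigma_4,\sigma_4,\ldots,\sigma_4).
\]
In either case $A$ is inertial by Lemma \ref{lemGen}. Its orbits are the blocks, and those after the fourth are isomorphic to the fourth. Lemma \ref{lemRed}, Lemma \ref{lemOrb} and Theorem \ref{thBlocks} give $\rirr(T)\geq q$.
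\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain3}]
(i) The group $(C_p)^r$ has a free action on $n$ letters. Apply Lemma \ref{lemGen} and Theorem \ref{thmain1}.

(ii) Put $m=n/q$. The proof of the lower bound in Theorem \ref{thmain2} used only the assumption on the size of $m$, the genericity of $L/k$ and the inclusion $(C_q)^m\leq G$. So it applies to $G=S_n$.

(iii) Let $p^r$ be the largest prime power dividing $n$. It tends to infinity with $n$. If $r\geq 2$, then (i) gives $\rirr(T)\geq p^{r/2}$. If $r=1$, then $n\geq 3p$ by assumption, and (ii) gives $\rirr(T)\geq p$.
\end{proof}

\begin{example}
For a generic extension with group $S_5\wr C_3\leq S_{15}$, the norm one torus has dimension $14$ and degree of irrationality $5$. For the generic extension with group $S_{15}$ we get $5\leq\irr(T)\leq 13$.
\end{example}

\section{Proof of Theorem \ref{thmain4}}\label{seProof3}

\begin{proof}[Proof of Theorem \ref{thmain4} {\rm (i)}]
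Step 1. We construct the torus. Let $P_0,P_1,\ldots,P_m$ be distinct rational points of the curve and put $h=s+g-1$. We have
\begin{align}
m-s>3h,\qquad m-2h>s+1.\label{eqM}
\end{align}
By the Riemann--Roch theorem, $\cL(hP_0)$ has a subspace $S$ of dimension $s$. Put $E=\cL(2hP_0)$, so that $cu\in E$ for $c,u\in S$. We embed $S$ and $E$ in $\bF_p^m$ by $f\mapsto(f_i)=(f(P_i))_{1\leq i\leq m}$. When used as an exponent, $f_i$ is lifted to $\{0,\ldots,p-1\}$.

Let $A=E^\perp\subset\bF_p^m$. Fix a primitive $p$-th root of unity $\zeta$ and put $\chi_i(\sigma)=\zeta^{\sigma_i}$. In additive notation, $\sum f_i\chi_i=0$ in $\widehat A$ if and only if $(f_i)\in E$. A non-zero element of $E$ has at most $2h$ zeros. So \eqref{eqM} shows that any $s+1$ of the $\chi_i$ are linearly independent.

Let $k=\bC(t_1,\ldots,t_r)$, and let $L$ be obtained by adjoining $t_i^{1/p}$ for $1\leq i\leq\dim A$. Identify $\Gal(L/k)$ with $A$. This extension is generic, so (S) holds by Lemma \ref{lemGen}.

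Let $M_0$ be the free abelian group on the symbols $x_{i,a}$ $(1\leq i\leq m,\ a\in\bF_p)$, with $\sigma x_{i,a}=x_{i,a+\sigma_i}$. Put $N_i=\prod_ax_{i,a}$. Let $M\subset M_0\otimes\bQ$ be generated by $M_0$ and the $A$-invariant elements
\[
y_c=\prod_{i=1}^mN_i^{c_i/p}\qquad(c\in S).
\]
Let $T$ be the torus with character lattice $M$ and coordinates $x_{i,a}$, $y_c$. It has dimension $pm$. Since $M/M_0\simeq S$, it has an isogeny of degree $p^s$ onto a quasi-trivial torus. Hence $\irr(T)\leq p^s$.

Step 2. Let $\xi\in\cT_{s-1}^+$, so that $\dim\Lambda_\xi\leq s$. Put $I=I(\xi)=\{i\mid\chi_i\in\Lambda_\xi\}$. By Step 1, the $\chi_i$ $(i\in I)$ are independent and $|I|\leq\dim\Lambda_\xi$. For $i\notin I$, the group $A_\xi$ permutes the $x_{i,a}$ transitively. So they have the same valuation and the same character $u_i\chi_i$, where $u_i\in\bF_p$ is determined by
\begin{align}
x_{i,a+1}\equiv\zeta^{u_i}x_{i,a}\qquad(a\in\bF_p).\label{eqU}
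\end{align}

Now let $\xi\in\cT_{s-1}$. If $c\in S$ vanishes on $I$, then the short monomial $y_c^{-1}\prod_ix_{i,0}^{c_i}$ has valuation $0$. Hence $\sum_{i\notin I}c_iu_i\chi_i\in\Lambda_\xi$. We obtain a linear map
\[
\{c\in S\mid c_i=0\text{ for }i\in I\}\longrightarrow\Lambda_\xi/\langle\chi_i\mid i\in I\rangle .
\]
The source has dimension at least $s-|I|$ and the target at most $s-1-|I|$. So the kernel is not zero. This means that there are $0\neq c\in S$ and $f\in E$ with
\begin{align}
f(P_i)=c(P_i)\,u_i\qquad(i\notin I).\label{eqD}
\end{align}

If $(c',f')$ is a second such pair, then $cf'-c'f\in\cL(3hP_0)$ has at least $m-s>3h$ zeros, so it vanishes. Hence the rational function
\[
\theta(\xi)=f/c
\]
on the curve depends only on $\xi$. It is $A$-invariant, because $I$ and the $u_i$ are.

Step 3. Let $\xi_0\in\cT_{s-1}^+$ and $I_0=I(\xi_0)$. Let $W$ be the neighbourhood of $\xi_0$ on which $\Lambda_\xi\leq\Lambda_{\xi_0}$ and the congruences \eqref{eqU} of $\xi_0$ hold for $i\notin I_0$. Every $\xi\in W\cap\cT_{s-1}$ has $I(\xi)\subset I_0$. So its pair $(c,f)$ satisfies \eqref{eqD} for all $i\notin I_0$, with the values $u_i$ of $\xi_0$. Since $|I_0|\leq s$, the count of zeros in Step 2 shows that $\theta$ is constant on $W\cap\cT_{s-1}$. Thus $\theta$ restricts to an invariant of level $j$ for every $j\leq s-1$.

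Step 4. Choose $\alpha_i\in L^\times$ with $\sigma\alpha_i=\chi_i(\sigma)\alpha_i$. For $u\in S$ put
\[
x_{i,a}=(\zeta^a\alpha_i)^{u_i},\qquad N_i^{1/p}=\alpha_i^{u_i}.
\]
These values are compatible because $p$ is odd, so they define a point of $T(L)$. We have $y_c=\prod\alpha_i^{c_iu_i}\in k$, because $cu\in E$. Hence the point lies in $T(k)$. For any $0\neq c\in S$ the pair $(c,cu)$ satisfies \eqref{eqD}, so $\theta$ takes the value $u$ at this point.

Thus $\theta$ takes at least $p^s$ values on $T(k)$. If $\rirr(T)=e<p^s$, then Theorem \ref{thPath} shows that all these values are taken at $\eta_1,\ldots,\eta_e$, which is impossible. Hence $p^s\leq\rirr(T)\leq\irr(T)\leq p^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain4} {\rm (ii)}]
Elkies, Howe, Kresch, Poonen, Wetherell and Zieve \cite{EHKPWZ04}, building on Serre's class field towers, proved that there is an absolute constant $\gamma>0$ with the following property. For every prime $p$ and every $g$, some curve of genus $g$ over $\bF_p$ has at least $(\gamma\log p)g$ rational points.

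Fix an odd prime $p$ with $\gamma\log p\geq 8$, and put $s=\lfloor d/(7p)\rfloor$. If $s=0$, take a split torus. Otherwise there is a curve of genus $s$ with more than $7s$ rational points. Part (i), with $r=d$, gives a torus of dimension $7ps$ with $\rirr=\irr=p^s$. Its product with a split torus of dimension $d-7ps$ has the same two invariants.
\end{proof}

\begin{example}
The projective line can be used in Theorem \ref{thmain4} (i) whenever $p\geq 4s$. For $p=13$ and $s=3$ we get a torus of dimension $156$ with degree of irrationality $2197$.
\end{example}

\end{document}
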